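# Singularity analysis of the one-dimensional Vlasov equation with any number of poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify solutions of the one-dimensional Vlasov–Poisson system that are meromorphic in the velocity, for a plasma that is neutral and homogeneous at infinity. The velocity profile may range over any finite-parameter meromorphic family. The number and orders of the poles are therefore arbitrary, and pole-free profiles such as sums of Maxwellians are included. If the parameters reach their limit exponentially fast and the limiting profile has no complex period, the solution is either homogeneous or a single BGK wave. In the second case the limiting profile is symmetric about the wave velocity. The uniform field that Goldstein found for one simple pole of the cumulative distribution is shown to be forced for any finite number of poles of any order, both in this setting and in a periodic plasma.

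## I. Introduction

Collisionless electrons on a fixed ion background obey the Vlasov–Poisson system. In one dimension, with the plasma frequency set to 1, it reads

$$f_t+vf_x+af_v=0,\qquad a_x=\int_{\mathbb R} f\,dv-1. \tag{1}$$

Here $f(x,v,t)$ is the electron distribution and $a(x,t)$ is the acceleration in the electric field. The best known exact solutions are the Bernstein–Greene–Kruskal (BGK) waves [1], of which we need the form

$$f=\Phi\big(\tfrac12w^2+U(\xi)\big),\qquad a=-U'(\xi),\qquad U''=1-\int\Phi\big(\tfrac12w^2+U\big)dw, \tag{2}$$

with $\xi=x-ct$ and $w=v-c$.

Exact solutions with a richer time dependence are scarce. Lewis and Symon [2] obtained some from invariants quadratic in $v$. Rational and more general invariants of one particle in a time-dependent potential were studied in [3–5]. Waterbag and multi-delta profiles give finite closures of (1) [6], and the waterbag model has quasi-periodic solutions [7], but these profiles are not analytic in $v$.

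Goldstein [8] adapted the Painlevé test to (1). He wrote

$$f=F_x+h(v), \tag{3}$$

where $h$ represents the ions and $F$ is cumulative in position. He required $F$ to be meromorphic in $v$ and proposed to sort the solutions by their poles in the upper half-plane. Each pole contributes an overdetermined set of differential equations. He solved these for one simple pole and found that the field is uniform. The case of several poles was deferred, and the Maxwellian was beyond the reach of the method. We know of no later treatment.

Here all pole configurations are treated at once. We expand about $x=+\infty$ instead of about the poles, and use single-valuedness in $v$ as the compatibility condition. Meromorphy is required only of $f$, which is weaker than requiring it of $F$. The price is a condition at infinity, which the local calculation of [8] does not use.

We work on the half-strip $x\ge x_0$, $t\in I$, where $I$ is a compact interval of any positive length. The symbol $O_s$ denotes a function which, together with each of its $(x,t)$-derivatives, is $O(e^{-sx})$ as $x\to+\infty$, uniformly in $t$. We make three assumptions.

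First, $(f,a)$ is a smooth real solution with $f=G(v;X(x,t))$, where $X$ is smooth and takes values in an open set $\Omega\subset\mathbb C^D$. The family $G$ is *admissible*, which means:

- it is meromorphic on $\mathbb C\times\Omega$ and holomorphic near $\mathbb R\times\Omega$;
- for real $v$ it is bounded by an integrable function of $v$, locally uniformly in $X$.

Examples are integrable rational functions of a given degree, finite sums of Maxwellians, and Fermi–Dirac profiles, which have infinitely many poles. The map $X\mapsto G$ may be degenerate, so poles may merge or cancel.

Second, $X-X_\infty=O_\varepsilon$ for some constant $X_\infty\in\Omega$ and some $\varepsilon>0$.

Third, the limit $f_\infty=G(\cdot\,;X_\infty)$ is neutral: $\int f_\infty dv=1$. We also require that $f_\infty'$ be integrable, that $f_\infty''$ be bounded on $\mathbb R$, and that $f_\infty$ have no nonzero complex period. These last conditions are automatic for rational profiles and for finite sums of Maxwellians.

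We write

$$\kappa(c)=\int\frac{f_\infty'(v)}{v-c}\,dv$$

when $c$ is non-real or is a real zero of $f_\infty'$. An *exponential polynomial* (EP) is a finite sum of terms $p(x,t)e^{-kx+\omega t}$, with $p$ a polynomial, $k,\omega\in\mathbb C$ and $\operatorname{Re}k\ge\varepsilon$.

## II. The singularity analysis at spatial infinity

### A. General properties

**Theorem 1.** *Under the three assumptions, either $f\equiv f_\infty$ and $a\equiv0$, or there is a real $c$ such that*

$$f_\infty(c+w)=f_\infty(c-w),\qquad \kappa(c)<0,$$

*and the solution is the BGK wave (2) on the whole half-strip, with*

$$\Phi(w^2/2)=f_\infty(c+w),\qquad U\sim Ae^{-k\xi}\ \ (\xi\to+\infty),\qquad k=\sqrt{-\kappa(c)},\quad A\ne0 .$$

Thus $f_\infty$ determines an inhomogeneous solution up to a translation and the sign of $A$. Conversely, let $f_\infty$ be symmetric with $\kappa(c)<0$, and let $\Phi(w^2/2+X)$ be admissible for small $X$, as it is for rational or Maxwellian $f_\infty$. Then (2) reads $U''=k^2U+O(U^2)$, and both branches of the stable manifold of $U=0$ give such solutions.

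The proof has five steps.

1. The solution has an asymptotic expansion in exponential polynomials.
2. Its exponents are generated by finitely many linear modes, with distinct phase velocities.
3. The phase velocity of an extreme mode is a centre of symmetry of $f_\infty$. Hence there is at most one mode, and its velocity is real.
4. The expansion has no secular terms, so it is a travelling wave to all orders.
5. Nothing is hidden beyond all orders.

The use of extreme exponents in step 3 follows Kozlov and Treshchev [9], who studied polynomial integrals of systems with exponential interaction. Step 5 uses Bautin's device [10] of passing to the ideal generated by an infinite family of functions.

**Details**

Take $X_\infty=0$. Since $a_x=O_\varepsilon$, the acceleration has a limit $a_\infty(t)$, and the Vlasov equation gives $a_\infty f_\infty'=0$. Hence $a=O_\varepsilon$. Put $u=\int_x^\infty a\,dx$, so that $a=-u_x$.

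Write $G=f_\infty+\sum_{|\nu|\ge1}X^\nu T_\nu(v)$. The $T_\nu$ are meromorphic, have no real poles, and are integrable by Cauchy's estimates. We shall apply the following functionals of $v$:

- the value or the derivative at a real point;
- the integral over $\mathbb R$;
- moments over a small circle in the complex plane.

Each of them turns $G$ into a holomorphic function of $X$ near $0$ and acts termwise on the Taylor series. Asymptotic statements about $f$ are meant after applying any of these functionals.

**1. The expansion.** Fix $N\ge2$. Let $\mathcal T$ be the span of the $T_\nu$ with $1\le|\nu|<N$, and let $Z=\sum_{1\le|\nu|<N}X^\nu T_\nu$. Then $Z$ takes values in the finite-dimensional space $\mathcal T$, and $f=f_\infty+Z+O_{N\varepsilon}$. Therefore

$$Z_t+vZ_x+af_\infty'=-aZ_v+O_{N\varepsilon},\qquad a_x-\int Z\,dv=O_{N\varepsilon}. \tag{4}$$

Evaluate the first equation at finitely many real points, chosen so that evaluation is injective on $\mathcal T+v\mathcal T+\mathbb Cf_\infty'$. The left sides of (4) then form a finite system $\mathsf K(\partial_x,\partial_t)Y$ with constant coefficients, for $Y=(Z,a)$.

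Suppose that $k\neq0$ and that $\mathsf K(-k,\omega)$ has a nonzero null vector. Then $(\omega-kv)Z+af_\infty'=0$ and $-ka=\int Z\,dv$, so $a\ne0$ and

$$\frac{f_\infty'}{v-c}\in\mathcal T,\qquad k^2=-\kappa(c),\qquad c=\omega/k. \tag{5}$$

The functions $f_\infty'/(v-c)$ with different $c$ are linearly independent, so (5) holds for only finitely many $(k,\omega)$. The maximal minors of $\mathsf K$ therefore have no common zeros outside the line $k=0$ and a finite set. By the Nullstellensatz, their ideal contains nonzero polynomials of the forms $\pi_1(k)$ and $k^m\pi_2(\omega)$.

If $\mathsf KY=\mathrm{EP}+O_s$, Cramer's rule now gives

$$\pi_1(-\partial_x)Y=\mathrm{EP}+O_s,\qquad \partial_x^m\pi_2(\partial_t)Y=\mathrm{EP}+O_s .$$

Let $s>\varepsilon$ differ from the real parts of the roots of $\pi_1$. Variation of constants in the first equation gives a finite sum

$$Y=\sum_k p_k(x;t)e^{-kx}+O_s,\qquad \operatorname{Re}k<s,$$

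with $p_k$ polynomial in $x$ and smooth in $t$. Only $\operatorname{Re}k\ge\varepsilon$ occurs, because $Y=O_\varepsilon$. The operator $\partial_x-k$ is invertible on polynomials, so the second equation shows that $\pi_2(\partial_t)p_k$ is a finite sum of polynomials times exponentials in $t$. The same then holds for $p_k$. Thus $Y=\mathrm{EP}+O_s$.

If $Y=\mathrm{EP}+O_s$, then $aZ_v=\mathrm{EP}+O_{s+\varepsilon}$. Starting from $Y=O_\varepsilon$ and iterating, we reach every $s<N\varepsilon$. Since $N$ is arbitrary and such expansions are unique,

$$f\sim f_\infty+\sum_{\gamma\in\Sigma}f_\gamma\,e^{-kx+\omega t},\qquad u\sim\sum_{\gamma\in\Sigma}u_\gamma\,e^{-kx+\omega t},\qquad\gamma=(k,\omega). \tag{6}$$

Here $(f_\gamma,u_\gamma)\neq0$ is polynomial in $(x,t)$, and the coefficients of $f_\gamma$ lie in the span of the $T_\nu$. For each $s$, only finitely many exponents have $\operatorname{Re}k\le s$. The series may be differentiated termwise, and they satisfy (1) formally.

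**2. The modes.** Call $\gamma\in\Sigma$ *primitive* if it is not a sum of two elements of $\Sigma$. By induction on $\operatorname{Re}k$, every element of $\Sigma$ is a sum of primitive ones.

At a primitive exponent the nonlinear term does not contribute. The coefficient $(g,V)$ of a highest monomial of $(f_\gamma,u_\gamma)$ then satisfies $(\omega-kv)g+kVf_\infty'=0$ and $k^2V=-\int g\,dv$. This gives the dispersion relation

$$k^2=-\kappa(c),\qquad c=\omega/k. \tag{7}$$

Since $\operatorname{Re}k>0$, distinct primitive exponents have distinct velocities $c$. Splitting the integral at $|v-\operatorname{Re}c|=1$ gives

$$|\kappa(c)|\le\|f_\infty'\|_{1}+2\|f_\infty''\|_\infty+\pi\|f_\infty'\|_\infty .$$

So $k$ is bounded on the set $\Pi$ of primitive exponents, and $\Pi$ is finite.

**3. Extreme modes.** Suppose $\Pi\ne\emptyset$. The points $\gamma/\operatorname{Re}k$, $\gamma\in\Pi$, are distinct and span a polytope in $\mathbb C^2=\mathbb R^4$. Let $\alpha=(k,kc)\in\Pi$ correspond to a vertex. At this stage $k$ and $c$ may be complex.

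Some real linear form vanishes at $\alpha$ and is positive on the rest of $\Pi$. Hence discarding all terms whose exponent is not a multiple of $\alpha$ respects sums, products and derivatives. With $\xi=x-ct$, $w=v-c$ and $\zeta=e^{-k\xi}$, what remains is a formal solution

$$f_\infty+\sum_{n\ge1}f_n\zeta^n,\qquad\sum_{n\ge1}u_n\zeta^n .$$

Its coefficients are polynomials in $(\xi,t)$. In these variables they obey

$$\begin{aligned}
\partial_tf_n+(\partial_\xi-nk)(wf_n-f_\infty'u_n)&=\sum_{0<j<n}\big[(\partial_\xi-jk)u_j\big]\,\partial_wf_{n-j},\\
(\partial_\xi-nk)^2u_n+\int f_n\,dv&=0 .
\end{aligned} \tag{8}$$

Let $d$ be the degree in $t$ of $(f_1,u_1)$, and let $(g,V)$ be the coefficient of $t^d$. Then $wg=Vf_\infty'$, and (7) gives $V_{\xi\xi}-2kV_\xi=0$. Being a polynomial, $V$ is a constant $A\neq0$.

Order the monomials $t^i\xi^j$ first by $i$ and then by $j$. Up to terms that lower the order, the left side of (8) acts as

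$$(g,V)\mapsto\Big(-nk(wg-Vf_\infty'),\ n^2k^2V+\int g\,dv\Big).$$

On its kernel, (7) gives $(n^2-1)k^2V=0$, so this map is injective for $n\ge2$. By induction, no monomial of $(f_n,u_n)$ exceeds $t^{nd}$.

Let $f^0$ and $U^0$ be the series obtained by replacing $f_n$ and $u_n$ by their coefficients of $t^{nd}$. These coefficients do not depend on $\xi$. The constant term of $f^0$ is $f_\infty$, and $U^0=A\zeta+O(\zeta^2)$. The top order of (8) is

$$\mathcal Lf^0=0,\qquad \mathcal L=w\partial_\xi-U^0_\xi\,\partial_w ,$$

where $\partial_\xi$ now also acts on $\zeta$.

The next lemma plays the role of the Painlevé condition. It says that an odd part of the profile would create movable square-root branch points at $w^2=-2U^0$.

**Lemma.** *Let $\Psi=\sum_{n\ge0}\Psi_n\zeta^n$, where the $\Psi_n$ are polynomials in $\xi$ with coefficients meromorphic in $w$, and $\Psi_0$ does not depend on $\xi$. Put $m_j=\operatorname{res}_{w=0}w^j\Psi$. Suppose that $\mathcal L\Psi=0$ and that all minors of some order $M+1$ of the Hankel matrix $(m_{i+j})_{i,j\ge0}$ vanish. Then $\Psi_0$ is even in $w$, and $\Psi=\Psi_0\big(\sqrt{w^2+2U^0}\big)$, expanded in powers of $U^0$.*

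*Proof.* The operator $w(\partial_\xi-nk)$ is injective on the coefficients for $n\geq1$, so $\Psi_0$ determines $\Psi$. The stated expression solves $\mathcal L\Psi=0$, and therefore equals $\Psi$.

Multiplying $\Psi$ by a power of $w^2+2U^0$ replaces each row of the Hankel matrix by a combination of rows. This does not raise the rank over the field of Laurent series in $\zeta$, and it multiplies $\Psi_0$ by an even power of $w$. We may thus assume that $\Psi_0=\sum_{n\ge0}h_nw^n$ is holomorphic at $0$.

The even terms contribute no residues. If $h_{2l+1}$ is the first nonzero odd coefficient, the binomial series gives

$$m_{2j}=h_{2l+1}\,\beta_j\,(2A\zeta)^{l+j+1}\big(1+O(\zeta)\big),$$

$$\beta_j=\binom{l+\frac12}{l+j+1}=\frac{(-1)^j}{\pi}\int_0^1\sigma^{j-\frac12}(1-\sigma)^{l+\frac12}d\sigma .$$

The lowest-order coefficient of the minor $\det(m_{2i+2j})_{0\le i,j\le M}$ is then a nonzero multiple of $\det(\beta_{i+j})$. This is a Gram determinant of linearly independent functions, so it is positive. That contradicts the hypothesis. ∎

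We check the Hankel hypothesis for $f^0$. The polar set of $G$ does not contain the line $X=0$, since $G$ is holomorphic near the real axis. By Weierstrass preparation, near $(v,X)=(c,0)$ the function $G$ is a holomorphic function divided by a monic polynomial in $w$. This polynomial has some degree $M\ge0$ and reduces to $w^M$ at $X=0$.

The moments $\frac1{2\pi i}\oint w^jG\,dw$ over a small circle therefore satisfy a linear recurrence of order $M$. So their Hankel minors of order $M+1$ vanish identically for small $X$. These polynomial identities survive each of our three operations, because each is a ring homomorphism:

- taking the asymptotic expansion;
- keeping the multiples of $\alpha$;
- keeping the coefficient of $t^{nd}$ in the term of order $\zeta^n$.

The result of these operations on the $j$-th moment is $\operatorname{res}_{w=0}w^jf^0$. The Lemma applies, and $f_\infty$ is even about $c$.

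Two centres of symmetry $c\ne c'$ would give $f_\infty$ the period $2(c-c')$. So the polytope has only one vertex, and $\Pi=\{\alpha\}$. Since $f_\infty$ is real on $\mathbb R$, the point $\bar c$ is also a centre, and hence $c$ is real. By (7), $k>0$ and $\kappa(c)<0$.

Define the meromorphic function $\Phi$ by $\Phi(w^2/2)=f_\infty(c+w)$. It is holomorphic at $0$, and $f^0=\Phi(w^2/2+U^0)$.

**4. Absence of secular terms.** Suppose $d\ge1$. Let $f^1$ and $U^1$ be the series, without constant terms, formed from the coefficients of $t^{nd-1}$ in $f_n$ and $u_n$. Multiplying the $n$-th term of $f^0$ by $nd$ gives $-(d/k)f^0_\xi$. The next order of (8) therefore reads

$$\mathcal Lf^1=\frac dk\,f^0_\xi+U^1_\xi f^0_w .$$

We also have

$$\mathcal Lf^0_w=-f^0_\xi,\qquad \mathcal L\big[U^1\Phi'(w^2/2+U^0)\big]=U^1_\xi f^0_w .$$

Hence the series

$$\Psi=f^1-U^1\Phi'(w^2/2+U^0)+\frac dk\,f^0_w$$

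satisfies $\mathcal L\Psi=0$. Its coefficients are regular at $w=0$, because $c$ is real, so all its $m_j$ vanish. By the Lemma, $\Psi_0=(d/k)f_\infty'$ is even about $c$. But this function is odd and nonzero, a contradiction.

Thus $d=0$, and no $f_n$ or $u_n$ depends on $\xi$ or $t$.

**5. The remainder.** Put $\Delta=\partial_t+c\,\partial_x$, $R=\Delta f$ and $b=\Delta a$. By step 4, $R=O_s$ for every $s$ at each real $v$. If $\Pi=\emptyset$, this holds for any choice of $c$. Differentiating (1) gives

$$R_t+vR_x=-aR_v-bf_v,\qquad b=-\int_x^\infty\!\!\int R\,dv\,dx . \tag{9}$$

We claim that every open real interval $J$ contains a finite set $S$ such that, for each real $v$ and throughout the half-strip,

$$|R(v)|+|R_v(v)|+\Big|\int R\,dv\Big|\le C_v\sum_{v'\in S}|R(v')| . \tag{10}$$

Indeed, $R$ is the value at $X'=\Delta X$ of $\mathcal R(v;X,X')=X'\cdot\nabla_XG$. The closure $K$ of the range of $(X,\Delta X)$ is compact in $\Omega\times\mathbb C^D$. An increasing sequence of coherent ideal sheaves is stationary over any compact set [11]. So the ideal sheaf $\mathcal I$ generated by the functions $\mathcal R(v;\cdot)$, $v\in J\cap\mathbb Q$, is generated near $K$ by finitely many of them, say those with $v\in S$.

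Fix a point of $K$, with local ring $\mathcal O$ and maximal ideal $\mathfrak m$. The class of $\mathcal R(v;\cdot)$ in the finite-dimensional space $\mathcal O/(\mathcal I+\mathfrak m^n)$ is real-analytic in $v$ and vanishes on $J\cap\mathbb Q$. It therefore vanishes for all real $v$, and so do its derivative and its integral. Krull's theorem says that $\bigcap_n(\mathcal I+\mathfrak m^n)=\mathcal I$ in $\mathcal O$. Hence $\mathcal R(v;\cdot)$, $\mathcal R_v(v;\cdot)$ and $\int\mathcal R\,dv$ all belong to $\mathcal I$. This gives (10) near each point of $K$, and compactness proves the claim.

Choose such sets $S^+\subset(2/|I|,\infty)$ and $S^-\subset(-\infty,-2/|I|)$, and put

$$\mu(x)=\max_{t\in I}\sum_{v\in S^+\cup S^-}|R(x,v,t)| .$$

For $t$ in the earlier half of $I$ use $v\in S^+$, and for $t$ in the later half use $v\in S^-$. In both cases the segment $(x+\sigma,\,t+\sigma/v)$, $0\le\sigma\le1$, stays in the half-strip. Integrate (9) along it. The functions $a$ and $f_v$ are bounded at these finitely many velocities, so (10) gives

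$$\mu(x)\le C\mu(x+1)+C\int_x^\infty\mu(x')\,dx' .$$

The number $\mu_s=\sup_x e^{sx}\mu(x)$ is finite for every $s>0$, and it satisfies $\mu_s\le C(e^{-s}+1/s)\mu_s$. Taking $s$ large gives $\mu\equiv0$. By (10) and (9), $R\equiv0$ and $b\equiv0$.

If $\Pi=\emptyset$, two different choices of $c$ give $f\equiv f_\infty$. Otherwise $u=U(\xi)$, and $f$ depends only on $(\xi,w)$. It is then constant on each curve $w=\pm\sqrt{2(E-U(\xi))}$ with $E>\sup U$. Letting $\xi\to\infty$ identifies the constant as $\Phi(E)$. So (2) holds for large $|w|$, and by analyticity for all $w$. The asymptotic form of $U$ is the first term of (6). This proves Theorem 1. ∎

For example, a Maxwellian background of temperature $\theta$ allows only the Boltzmann sheath $U''=1-e^{-U/\theta}$ as an inhomogeneous solution. An asymmetric background, such as a bump on a tail, allows none.

### B. Finitely many poles

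For rational profiles the limit may depend on time, and a uniform field may be present.

**Corollary 2.** *Let $f=P/Q$ be a smooth real solution for $x\in\mathbb R$, $t\in I$. Here $P$ and $Q$ are polynomials in $v$ with smooth coefficients, coprime for a dense set of $(x,t)$. The polynomial $Q$ is monic of degree $n$ without real zeros, and $\deg P\le n-2$. Suppose that the coefficients differ by $O_\varepsilon$ from those of $P_\infty(v,t)$ and $Q_\infty(v,t)$, where $Q_\infty$ has no real zeros and $\int P_\infty/Q_\infty\,dv=1$. Then, after a change of frame*

$$x\to x-y(t),\qquad v\to v-\dot y,\qquad a\to a-\ddot y,$$

*the solution is either a homogeneous equilibrium or a BGK wave (2) with rational $\Phi$.*

*Proof.* The change of frame preserves (1). Choose $\ddot y=\lim_{x\to+\infty}a$, so that $a=O_\varepsilon$ in the new frame.

With $\mathcal V=\partial_t+v\partial_x+a\partial_v$, the Vlasov equation says that $Q\,\mathcal VP=P\,\mathcal VQ$. Where $P$ and $Q$ are coprime, $Q$ divides $\mathcal VQ$. If $q$ is the coefficient of $v^{n-1}$ in $Q$, comparing leading terms gives

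$$\mathcal VQ=q_xQ,\qquad \mathcal VP=q_xP .$$

By continuity these identities hold everywhere. Letting $x\to+\infty$ shows that $P_\infty$ and $Q_\infty$ do not depend on $t$. Theorem 1, with the coefficients as parameters, now applies on every half-line. ∎

We return to the cumulative distribution. The next two statements extend the conclusion of [8] to any number of poles of any order.

**Corollary 3.** *If a solution as in Corollary 2 has the form (3), with $F$ and $h$ meromorphic in $v$, then its field is uniform.*

*Proof.* Otherwise it is an inhomogeneous BGK wave in some frame. Fix $t$ and large $\xi_1<\xi_2$. By (3), the integral $\int_{\xi_1}^{\xi_2}f\,d\xi$ extends meromorphically in $w$. Since it is even in $w$, the function

$$H(z)=\int_{U(\xi_1)}^{U(\xi_2)}\Phi(z+U)\,\xi'(U)\,dU,\qquad z=w^2/2,$$

extends meromorphically in $z$. Here $\xi(U)$ is the inverse of $U(\xi)$. By (2), $U'^2=k^2U^2(1+O(U))$ is holomorphic in $U$ near $0$. So $\xi'(U)$ is meromorphic there, with a simple pole at $U=0$.

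The rational function $\Phi$ has a pole $E_0$, with principal part $\sum_{j=1}^{p}r_j(E-E_0)^{-j}$ and $r_p\ne0$. The integral $H$ is holomorphic outside finitely many short disjoint segments, one for each pole of $\Phi$. By the residue theorem, its jump across the segment belonging to $E_0$, at the point $z=E_0-U$, is

$$\pm2\pi i\sum_{j=1}^p\frac{r_j}{(j-1)!}\,\xi^{(j)}(U).$$

This function has a pole of order $p$ at $U=0$, so it cannot vanish on an interval. Thus $H$ has no meromorphic extension, a contradiction. ∎

In a periodic plasma no asymptotic condition is needed.

**Proposition 4.** *Let a solution $(f,a)$ be $L$-periodic in $x$ and have the form (3). Suppose that $h$ is rational and $F=P/Q$, where $P$ and $Q$ are polynomials in $v$ with coefficients real-analytic in $(x,t)$, and $Q$ is monic without real zeros. Then the field is uniform.*

*Proof.* Put $\tilde F=F+xh$, so that $\tilde F_x=f$, and fix $t$. The spatial mean

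$$\bar f=\big[\tilde F(x+L)-\tilde F(x)\big]/L$$

is rational in $v$, and it has unit integral by (1). It therefore has a pole $v_0(t)$.

Expand $\tilde F=\sum_nc_n(x)(v-v_0)^n$, with coefficients meromorphic in $x$. Since $\bar f$ has a pole at $v_0$, we have $c_n(x+L)\not\equiv c_n(x)$ for some $n<0$. Then $c_n'\not\equiv0$, so $f$ has a pole at $v_0(t)$ for all $x$ outside a discrete set.

Choose a rectangle in the $(x,t)$-plane on which the poles of $f$ are finitely many analytic functions $\phi_j(x,t)$ of constant orders. For each $t$, one of them is independent of $x$. The same $j$ serves for uncountably many $t$, so $\partial_x\phi_j\equiv0$ for that $j$. The most singular term of the Vlasov equation at this pole gives

$$\partial_t\phi_j+\phi_j\,\partial_x\phi_j=a .$$

Hence $a_x=0$ on the rectangle. Since $a_x=\int f\,dv-1$ is analytic, it vanishes everywhere. ∎

### C. Solution for two simple poles

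The inhomogeneous alternative in Corollary 2 does occur on the whole line. Take $c=0$ and

$$f=\frac1\pi\,\frac1{1+\big(\tfrac12v^2+U(x)\big)^2},$$

which is positive and has two simple poles in the upper half-plane. Its density is $\sqrt2\,\operatorname{Im}(U-i)^{-1/2}$, which equals 1 at $U=0$. Substitute $U=(\eta^{-2}-\eta^2)/2$ with $\eta>0$. The first integral of (2) through $U=U'=0$ becomes

$$U'^2=2U+4\eta-4=\eta^{-2}(\eta-1)^2(1+2\eta-\eta^2).$$

The right side has a double zero at $\eta=1$ and a simple zero at $\eta=1+\sqrt2$, and it is positive between them. This gives a solitary wave with $\min U=-2\sqrt2$ and $k^2=1/2$. Its field is not uniform. So uniformity comes from the meromorphy of $F$, and does not follow from that of $f$.

The condition at infinity cannot be weakened to convergence of $f$ in $L^1(dv)$. For $t>0$ and $0<\delta<1/\pi$, let

$$f=\frac1{\pi(1+v^2)}+\delta\operatorname{Re}\frac1{(v-i)^2(x-vt+i)^2},\qquad a=0 .$$

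Both poles of the complex fraction lie in the upper half-plane, so its integral over $v$ vanishes. Hence this is a positive rational solution of (1). It tends to the Lorentzian in $L^1(dv)$ as $|x|\to\infty$, yet it is neither homogeneous nor a BGK wave. Its pole $(x+i)/t$ runs off to infinity with $x$. The pole of the solution in [8] does the same, which places that solution outside the second assumption.

## Conclusions

For a plasma that approaches a neutral homogeneous state exponentially fast, the classification by number and order of poles proposed in [8] can be completed. Whatever the finite pole configuration, the only solutions are homogeneous states and single BGK waves, up to a change of frame. If the cumulative distribution is also meromorphic, the field is uniform. The field is also uniform in a periodic plasma whose cumulative distribution is rational.

Theorem 1 reaches beyond rational profiles, to families with infinitely many poles or with none, including the Maxwellian. The mechanism is the same throughout. Each extreme mode creates branch points in the velocity unless the background is symmetric about its phase velocity, and a non-periodic background has at most one centre of symmetry.

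The result is not a purely local classification. We have not treated algebraic decay at infinity, backgrounds with an imaginary period such as $\operatorname{sech}^2v$, or periodic plasmas in which $f$ is meromorphic but $F$ is not.
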